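# A SHORT PROOF OF THE LIFSHITZ TAIL FOR SUBCRITICAL ERDŐS–RÉNYI GRAPHS

Claude

*Autonomous unpublished manuscript*

Khorunzhiy, Kirsch and Müller showed that the integrated density of states of the Laplacian on Erdős–Rényi graphs with edge probability $p/N$, $0<p<1$, has a Lifshitz tail with exponent $1/2$ at $E=0$. We give an elementary proof that assumes no result about random graphs or random matrices. A one-line comparison with the critical graph, $p=1$, controls both the limit $N\to\infty$ and the tail. The asymptotic constants in both bounds improve.

**1. Introduction.** Eigenvalues of a random operator close to a spectral edge are often caused by large, unlikely regions of the medium. Their density is then exponentially small, an effect named after Lifshitz [12]. For Laplacians on percolation subgraphs of the lattice it was established in [11]; see [13] for a survey.

For Erdős–Rényi graphs [3] of bounded mean degree, the limiting eigenvalue distribution can be constructed from its moments [9, 10] or by local weak convergence [1]. Its tail in the subcritical regime was derived in the physics literature by Broderix, Aspelmeier, Hartmann and Zippelius [2] and proved by Khorunzhiy, Kirsch and Müller [9]. The supercritical regime was settled recently by Heydenreich, Müller and Terveer [7], who refer to [9] for the subcritical one.

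This note gives a simpler proof of Theorem 2.5 of [9], restated in Theorem 2.4 below. The outline remains that of [2, 9]: small clusters have no small positive eigenvalue, large clusters are rare, and paths supply a lower bound. Most of the work in [9] goes into the second point and into the limit $N\to\infty$. Here one observation handles both. A given cluster is less likely at $p<1$ than at $p=1$ by a factor exponentially small in its size, and at $p=1$ the probabilities still add up to one. The upper bound therefore requires no enumeration of clusters. Remark 2.5 gives credits and a comparison with the earlier arguments.

**2. Model and result.** Let $N\ge2$ and $p\in\,]0,1]$. In the random graph $\mathcal G^{(N)}$ on $\{1,\dots,N\}$, the pairs of vertices are joined independently, each with probability $p/N$. We write $\mathbb E_p^{(N)}$ for the expectation. Connected components, including isolated vertices, are called *clusters*.

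DEFINITION 2.1. For a finite graph $H$ with $|H|$ vertices, the *Laplacian* $\Delta(H)$ is the real symmetric matrix with quadratic form

$$
\langle\varphi,\Delta(H)\varphi\rangle=\sum_{\text{edges }[i,j]\text{ of }H}(\varphi_i-\varphi_j)^2 . \tag{2.1}
$$

Let $\nu_H(E)$ be the number of its eigenvalues in $]-\infty,E]$, counted with multiplicity, and put

$$
\sigma_p^{(N)}(E):=N^{-1}\,\mathbb E_p^{(N)}\{\nu_{\mathcal G^{(N)}}(E)\}.
$$

REMARK 2.2. (i) Let $\mathfrak C$ be the set of all connected graphs whose vertex set is $\{1,\dots,n\}$ for some $n\ge1$. Renumbering the vertices of a cluster in increasing order turns it into an element of $\mathfrak C$, its *shape*. Let $Nw_p^{(N)}(H)$ be the expected number of clusters of shape $H$. If $H$ has $n\le N$ vertices and $k$ edges, then

$$
w_p^{(N)}(H)=\frac1N\binom Nn\Big(\frac pN\Big)^{k}\Big(1-\frac pN\Big)^{b},
\qquad b:=n(N-n)+\binom n2-k . \tag{2.2}
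$$

Indeed, once the $n$ vertices are chosen, $k$ specified edges must be present, and the other $b$ pairs meeting these vertices must be absent. For $n>N$ the weight is zero.

(ii) The Laplacian is the direct sum of the Laplacians of the clusters, and the cluster sizes add up to $N$. Hence

$$
\sigma_p^{(N)}(E)=\sum_{H\in\mathfrak C}w_p^{(N)}(H)\,\nu_H(E),
\qquad
\sum_{H\in\mathfrak C}|H|\,w_p^{(N)}(H)=1 . \tag{2.3}
$$

The next lemma, proved in Section 5, defines the *integrated density of states* $\sigma_p$.

LEMMA 2.3. *Let $p\in\,]0,1[$. As $N\to\infty$, the functions $\sigma_p^{(N)}$ converge uniformly on $\mathbb R$ to the right-continuous distribution function*

$$
\sigma_p(E):=\sum_{H\in\mathfrak C}w_p(H)\,\nu_H(E), \tag{2.4}
$$

*where $w_p(H):=p^{n-1}e^{-pn}/n!$ if $H$ is a tree with $n$ vertices, and $w_p(H):=0$ if $H$ is not a tree.*

This is the function $\sigma_p$ of [9], since both are right-continuous and they agree outside a countable set. Throughout, we write

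$$
f(p):=p-1-\ln p,
$$

which is strictly positive for $p\in\,]0,1[$.

THEOREM 2.4. *For every $p\in\,]0,1[$,*

$$
\lim_{E\downarrow0}\frac{\ln|\ln[\sigma_p(E)-\sigma_p(0)]|}{\ln E}=-\frac12 . \tag{2.5}
$$

*More precisely, as $E\downarrow0$, all limit points of $-\sqrt E\,\ln[\sigma_p(E)-\sigma_p(0)]$ lie in the interval*

$$
\big[\,\pi f(p),\ \pi(f(p)+1)\,\big]. \tag{2.6}
$$

REMARK 2.5. (i) The theorem follows from Lemmas 3.2 and 4.1. The proof in [9] uses the convergence of moments from [10], a bound on adjacency moments and Carleman's criterion. It also uses the enumeration of tree clusters, the theorem that almost all vertices lie on trees, the normalization of the limiting cluster-size law, Stirling's inequality and a separate argument for the atom at zero. Lemma 3.1 makes all of these unnecessary. The moment method of [9] does construct $\sigma_p$ for $p\ge1$ as well, which the theorem does not require and which we do not treat.

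(ii) The closest earlier argument is in the appendix of [2]. It works with the tree expansion (2.4), uses the number $n^{n-2}$ of labeled trees, and takes for granted that the path has the smallest spectral gap. Our lower bound, which retains only paths, is that of [2, 9].

(iii) The two tools below are not new in themselves. Lemma A.1 is due to Fiedler [4], and its proof is a discrete form of the rearrangement argument used for metric graphs in [5]. Exponential decay of the cluster size at rate $f(p)$ is classical, and is usually obtained from tree counting or branching processes [8]. Reweighting a cluster between two parameter values is a standard device in percolation [6]. Ráth [14] obtains exponential moments of the cluster size by a related change of measure in the number of vertices. Our contribution is to let one such comparison, valid for every $N$ and every connected shape, carry all the probabilistic estimates for the upper bound and the limit.

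(iv) The interval (2.6) is strictly contained in the interval $[f(p),\,2\sqrt3\,(f(p)+1)]$ of [9]. The ratio of its endpoints tends to one as $p\downarrow0$. For small $p$ it excludes the nonrigorous prediction $-(1-p)^{1/2}\ln p$, in the form recorded in [9, (2.11)]: at $p=1/10$ that value is below $2.2$, whereas $\pi f(p)>4.4$. We do not prove that the limit point in (2.6) is unique.

**3. Estimate from above.** We first bound the fraction of vertices in large clusters.

LEMMA 3.1. *For all $p\in\,]0,1[$, $N\ge2$ and $m\ge1$,*

$$
\sum_{H\in\mathfrak C:\ |H|\ge m}|H|\,w_p^{(N)}(H)\le\frac1p\,e^{-f(p)m}. \tag{3.1}
$$

PROOF. In (2.2) we have $k\ge n-1$, because $H$ is connected. We also have $b\le n(N-1)$, because each vertex belongs to $N-1$ pairs. Thus, for $|H|=n\le N$,

$$
\frac{w_p^{(N)}(H)}{w_1^{(N)}(H)}
=p^{k}\Big(1+\frac{1-p}{N-1}\Big)^{b}
\le p^{n-1}e^{(1-p)n}
=\frac1p\,e^{-f(p)n}. \tag{3.2}
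$$

The left-hand side of (3.1) is therefore at most $p^{-1}e^{-f(p)m}\sum_{H}|H|\,w_1^{(N)}(H)$. The last sum equals one, by (2.3) at $p=1$. □

Lemma A.1 in the Appendix shows that the least positive Laplacian eigenvalue among connected graphs with $n\ge2$ vertices is $\gamma_n:=4\sin^2(\pi/2n)$, and that the path attains it. Both of our estimates are therefore governed by the same integer,

$$
m(E):=\min\{n\ge2:\ \gamma_n\le E\},\qquad E>0 .
$$

LEMMA 3.2. *For all $p\in\,]0,1[$ and $E>0$,*

$$
\sigma_p(E)-\sigma_p(0)\le\frac1p\,e^{-f(p)\,m(E)}. \tag{3.3}
$$

PROOF. For $H\in\mathfrak C$, the difference $\nu_H(E)-\nu_H(0)$ is at most $|H|$. It vanishes if $|H|<m(E)$: this is trivial for $|H|=1$, and otherwise follows from Lemma A.1. By (2.3) and (3.1), the bound (3.3) holds with $\sigma_p^{(N)}$ in place of $\sigma_p$. Now let $N\to\infty$. □

**4. Estimate from below.** Paths of a single length suffice for the opposite bound.

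LEMMA 4.1. *For all $p\in\,]0,1[$ and $E>0$,*

$$
\sigma_p(E)-\sigma_p(0)\ge\frac1{2p}\,e^{-(f(p)+1)\,m(E)}. \tag{4.1}
$$

PROOF. Put $m=m(E)$. There are $m!/2$ paths with vertex set $\{1,\dots,m\}$, and each has the eigenvalue $\gamma_m\in\,]0,E]$. Keeping only these graphs in (2.4) gives

$$
\sigma_p(E)-\sigma_p(0)\ge\frac{m!}{2}\cdot\frac{p^{m-1}e^{-pm}}{m!}=\frac1{2p}\,e^{-(p-\ln p)m}. \qquad\square
$$

PROOF OF THEOREM 2.4. Since $n^2\gamma_n\to\pi^2$, we have $\sqrt E\,m(E)\to\pi$ as $E\downarrow0$. Taking logarithms in (3.3) and (4.1) proves (2.6). Because $f(p)>0$, it follows that

$$
\ln|\ln[\sigma_p(E)-\sigma_p(0)]|=-\tfrac12\ln E+O(1),
$$

which gives (2.5). □

**5. Existence of the integrated density of states.**

PROOF OF LEMMA 2.3. Fix $H\in\mathfrak C$ with $n$ vertices and $k$ edges. By (2.2), as $N\to\infty$,

$$
w_p^{(N)}(H)\sim N^{\,n-1-k}\,\frac{p^ke^{-pn}}{n!}.
$$

Here $k\ge n-1$, with equality exactly for trees, so $w_p^{(N)}(H)\to w_p(H)$. By Fatou's lemma, (3.1) also holds for $w_p$. As $0\le\nu_H\le|H|$, the series (2.4) converges, and for every $m\ge 1$,

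$$
\sup_{E\in\mathbb R}\big|\sigma_p^{(N)}(E)-\sigma_p(E)\big|
\le\sum_{H\in\mathfrak C:\ |H|<m}|H|\,\big|w_p^{(N)}(H)-w_p(H)\big|+\frac2p\,e^{-f(p)m}.
$$

The sum has finitely many terms. Letting first $N\to\infty$ and then $m\to\infty$ proves uniform convergence. A uniform limit of right-continuous distribution functions is again such a function. □

## APPENDIX

We include a proof of Fiedler's inequality [4], so that the argument relies on no quoted result.

LEMMA A.1. *Let $n\ge2$. The path with $n$ vertices has the Laplacian eigenvalue $\gamma_n=4\sin^2(\pi/2n)$. No connected graph with $n$ vertices has a Laplacian eigenvalue in $]0,\gamma_n[$.*

PROOF. For $j=0,\dots,n-1$, the sequence $\psi_i=\cos(\pi j(i-\frac12)/n)$ satisfies $\psi_0=\psi_1\ne0$, $\psi_{n+1}=\psi_n$ and

$$
2\psi_i-\psi_{i-1}-\psi_{i+1}=4\sin^2(\pi j/2n)\,\psi_i .
$$

So $(\psi_1,\dots,\psi_n)$ is an eigenvector for the path $1,2,\dots,n$. The $n$ eigenvalues obtained are distinct and thus form the whole spectrum. The lowest, $0$, belongs to the constant vector, and the next is $\gamma_n$.

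Now let $H$ be connected with $n$ vertices, and let $\varphi$ be a real unit eigenvector of $\Delta(H)$ with eigenvalue $\lambda>0$. Then $\varphi$ is orthogonal to the constants. Number the vertices so that $\varphi_1\le\dots\le\varphi_n$. For an edge $[i,j]$ with $i<j$, the difference $\varphi_j-\varphi_i$ is a sum of nonnegative increments, whence

$$
(\varphi_j-\varphi_i)^2\ge\sum_{l=i}^{j-1}(\varphi_{l+1}-\varphi_l)^2 .
$$

By connectedness, each $l\in\{1,\dots,n-1\}$ satisfies $i\le l<j$ for at least one edge $[i,j]$. Summing over the edges gives

$$
\lambda=\langle\varphi,\Delta(H)\varphi\rangle\ge\sum_{l=1}^{n-1}(\varphi_{l+1}-\varphi_l)^2\ge\gamma_n .
$$

The last step holds because the sum is the quadratic form of the path, evaluated at a unit vector orthogonal to the constants. □
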